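# A short proof of Lipschitz stability for the finite-dimensional fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rüland and Sincich proved that a potential $q$ in a known $m$-dimensional subspace of $L^\infty(\Omega)$ is determined with Lipschitz stability by $m$ exterior measurements for $(-\Delta)^s+q$. We give a short, self-contained proof. The exterior value is chosen as a linear function of the interior error. This makes the equation coercive, and the Lax–Milgram lemma then gives Runge approximation at a cost that is uniform in $q$, whether or not zero is a Dirichlet eigenvalue. The proof needs one measurement and no regularity of the domains. A separate elementary argument bounds the constant explicitly.

## 1. Statement

Let $n\ge1$ and $0<s<1$. Functions are real valued. On $H=H^s(\mathbb R^n)$ put
$$
\mathcal E(u,v)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v,\qquad (u,v)=\mathcal E(u,v)+\int uv,\qquad \|u\|^2=(u,u).
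$$
For open $U$, let $\widetilde H^s(U)$ be the closure of $C_c^\infty(U)$ in $H$. Its elements vanish almost everywhere outside $U$. Its dual is $H^{-s}(U)$, with the dual norm. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Lebesgue norms.

Fix the following *a priori data*, in addition to $n$ and $s$:

- a nonempty bounded open set $\Omega\subset\mathbb R^n$;
- nonempty open sets $W_1,W_2\subset\Omega_e=\mathbb R^n\setminus\overline\Omega$;
- a finite-dimensional subspace $V\subset L^\infty(\Omega)$ and a number $M>0$.

For $q\in L^\infty(\Omega)$ let
$$B_q(u,v)=\mathcal E(u,v)+\int_\Omega quv.$$
We call $u\in H$ a *$q$-solution* if $B_q(u,\varphi)=0$ for all $\varphi\in\widetilde H^s(\Omega)$. It has *exterior value* $f\in H$ if $u-f\in\widetilde H^s(\Omega)$.

We call $q$ *nonresonant* if zero is not a Dirichlet eigenvalue of $(-\Delta)^s+q$ in $\Omega$. Each $f\in\widetilde H^s(\Omega_e)$ is then the exterior value of a unique $q$-solution $u$, and the Dirichlet-to-Neumann map is $\Lambda_qf=(-\Delta)^su|_{\Omega_e}$.

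A pair $q_1,q_2$ is *admissible* if $\|q_1\|_\infty,\|q_2\|_\infty\le M$ and $q_1-q_2\in V$.

**Theorem 1.** *There is a constant $C$, depending only on the a priori data, with the following property. For every $q_1$ with $\|q_1\|_\infty\le M$ there is a $q_1$-solution $u$ with exterior value $f\in\widetilde H^s(W_1)$ such that $\|u\|,\|f\|\le C$ and*
$$
\|q_1-q_2\|_\infty\le C\Big(\|f-g\|+\|(-\Delta)^s(u-v)\|_{H^{-s}(W_2)}\Big) \tag{1}
$$
*whenever $q_1,q_2$ is admissible and $v$ is a $q_2$-solution with exterior value $g$.*

This contains all the stability estimates of Rüland and Sincich [1]. To state them, let $U_1,U_2$ be open sets with $W_k\subset U_k\subset\Omega_e$. (In [1], $U_1=U_2$.) The Cauchy data of $q_k$ are
$$
\mathcal C_k=\{(g,(-\Delta)^sv|_{U_2}) : v\text{ is a $q_k$-solution with exterior value } g\in\widetilde H^s(U_1)\}.
$$
Let $|\cdot|$ be the sum norm on $\widetilde H^s(U_1)\times H^{-s}(U_2)$. The distance between two subsets of this space is
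$$
d(S_1,S_2)=\max_{\{i,j\}=\{1,2\}}\ \sup_{0\ne z\in S_i}\frac{\operatorname{dist}(z,S_j)}{|z|}.
$$
Let $\mathcal C_k(f)$ be the set of pairs in $\mathcal C_k$ with first component $f$.

**Corollary 2.** *There is a constant $C'$, depending only on the a priori data, such that the following hold for every admissible pair.*

*(a) If $q_1,q_2$ are nonresonant, there are unit vectors $f^{(k)}\in\widetilde H^s(W_k)$ such that*
$$
\|q_1-q_2\|_\infty\le C'\min\Big\{\|(\Lambda_{q_1}-\Lambda_{q_2})f^{(1)}\|_{H^{-s}(W_2)},\ \|(\Lambda_{q_1}-\Lambda_{q_2})f^{(2)}\|_{H^{-s}(W_1)}\Big\}.
$$

*(b) Without any spectral assumption, there are $f_k\in\widetilde H^s(W_k)$ with $\mathcal C_k(f_k)\neq\emptyset$ such that*
$$
\|q_1-q_2\|_\infty\le C'\min\big\{d(\mathcal C_1,\mathcal C_2),\ d(\mathcal C_1(f_1),\mathcal C_2(f_2))\big\}.
$$

*The functions $f^{(k)}$ and $f_k$ depend only on $q_k$ and the a priori data.*

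Part (a) gives the main result [1, Theorem 1] and its operator-norm version [1, Corollary 3.4]. Part (b) gives [1, Theorem 3 and Proposition 4.2]. Where [1] asks for $m=\dim V$ exterior values, repeat ours $m$ times. The exterior values in [1] also depend on $q_k$.

## 2. Previous proofs and what is new

I know of three earlier routes to estimates of this kind.

1. **Quantitative Runge approximation.** The proof in [1] quotes a theorem of Rüland and Salo [2]. That theorem rests on the Caffarelli–Silvestre extension, Carleman estimates, propagation of smallness and boundary regularity. For resonant potentials, [1] develops the approximation theory again modulo the kernel, using Fredholm theory and a singular value decomposition.

2. **Monotonicity.** Harrach and Lin [3] avoid quantitative unique continuation, and their finitely many measurements are independent of the potentials. They use monotonicity inequalities that hold up to finite-dimensional subspaces, simultaneously localized potentials, and the unique continuation theorem of Ghosh, Salo and Uhlmann [4]. The method gives no bound on the constant.

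3. **Abstract compactness.** An injective $C^1$ map with injective derivative has a Lipschitz inverse on a finite-dimensional compact convex set. This is due to Bacchelli–Vessella and Bourgeois; see Alberti and Santacesaria [5], who extend it to finitely many measurements. A recent version for one random measurement is in [6]. Here the injectivity hypotheses would have to come from [4]. Moreover, applied to $q\mapsto\Lambda_q$, this principle covers only compact sets of nonresonant potentials, whereas the constant in [1] is uniform as the potentials approach a resonance.

Without a finite-dimensional prior, uniqueness [7] and logarithmic stability [8] from a single measurement are known under other hypotheses.

**What is new.** The main new step is the construction in Lemma 4. One application of Lax–Milgram gives the existence of the approximating solution, its error and its uniform cost. The Dirichlet problem is never inverted in the proof of Theorem 1, so resonances need no separate treatment.

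No result from the literature on inverse problems or unique continuation is used. Beyond basic facts about $(-\Delta)^s$ and the Fourier transform, the inputs are the theorems of Rellich, Weierstrass and Lax–Milgram.

The conclusion is also stronger than that of [1]. It uses one measurement instead of $m$, the sets need no boundary regularity, and only the difference $q_1-q_2$ must lie in $V$.

**Borrowed ideas.** Inserting Runge approximations into Alessandrini's identity is the strategy of [4], and absorbing the error by finite dimensionality is from [1]. Lemma 3 combines Ehrling's compactness argument with a uniqueness property that goes back to M. Riesz [9]. Proofs of that property by differentiating the kernel, or by iterating the Laplacian, appear in [10, 11, 12]. The ansatz in Lemma 4 is in the spirit of penalization and feedback in control theory [13].

## 3. The proof

Put $K=M+1$. If $\|q\|_\infty\le M$, then
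$$
|B_q(u,v)|\le K\|u\|\|v\|,\qquad B_q(w,w)\ge\|w\|^2-K\|w\|_2^2. \tag{2}
$$
In the two lemmas, $W\subset\Omega_e$ is a nonempty open set and $P$ is the orthogonal projection of $H$ onto $\widetilde H^s(W)$.

**Lemma 3.** *For every $\delta>0$ there is $t\ge1$ such that*
$$
\|w\|_2^2\le\delta^2\big(\|w\|^2+t\|Pw\|^2\big)\qquad\text{for all }w\in\widetilde H^s(\Omega). \tag{3}
$$

*Proof.* Otherwise, for $t=1,2,\dots$ there is $w_t\in\widetilde H^s(\Omega)$ with $\|w_t\|_2=1$ and $\|w_t\|^2+t\|Pw_t\|^2<\delta^{-2}$. By Rellich's theorem, a subsequence converges weakly in $\widetilde H^s(\Omega)$ and strongly in $L^2$. Its limit $w$ satisfies $\|w\|_2=1$ and $Pw=0$.

Put $a=n+2s$. A function $\varphi\in C_c^\infty(W)$ has support disjoint from $\overline\Omega$, so the integral formula for $(-\Delta)^s\varphi$ gives
$$
(Pw,\varphi)=(w,\varphi)=-c_{n,s}\int F\varphi,\qquad F(x)=\int_\Omega\frac{w(y)}{|x-y|^{a}}\,dy, \tag{4}
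$$
with $c_{n,s}>0$. Hence $F=0$ on $W$. We have $\Delta|x|^{-\gamma}=\gamma(\gamma+2-n)|x|^{-\gamma-2}$, and the factor is nonzero for $\gamma\ge a$. Applying $\Delta^j$ to $F$ therefore gives
$$
\int_\Omega w(y)\,|x-y|^{-a-2j}\,dy=0\qquad(x\in W,\ j=0,1,2,\dots).
$$

Fix $x\in W$. For $y\in\Omega$, the distance $r=|x-y|$ stays in a compact subinterval of $(0,\infty)$. On that interval $r^ae^{-r^2}$ is a uniform limit of polynomials in $r^{-2}$, by Weierstrass's theorem. So
$$\int_\Omega w(y)e^{-|x-y|^2}\,dy=0.$$
This convolution is real analytic in $x\in\mathbb R^n$ and vanishes on $W$, so it vanishes everywhere. Taking Fourier transforms gives $w=0$, a contradiction. ∎

**Lemma 4 (uniform Runge approximation).** *Let $0<\varepsilon\le1$, let $t\ge 1$ satisfy (3) with $\delta=\varepsilon/(2K)$, and put $A=5K\sqrt t$. Suppose that $\|q\|_\infty\le M$, $h\in\widetilde H^s(\Omega)$ and $\|h\|\le1$. Then there is a $q$-solution $u$ with exterior value $f\in\widetilde H^s(W)$ such that*
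$$
\|u-h\|_{L^2(\Omega)}\le\varepsilon,\qquad \|u\|,\|f\|\le A.
$$

*Proof.* We look for $u$ in the form
$$
u=h+w+tPw,\qquad w\in\widetilde H^s(\Omega),
$$
so that the exterior value is $f=tPw$. This $u$ is a $q$-solution exactly when
$$
b(w,\varphi):=B_q(w+tPw,\varphi)=-B_q(h,\varphi)\qquad\text{for all }\varphi\in\widetilde H^s(\Omega). \tag{5}
$$
Write $\|w\|_*^2=\|w\|^2+t\|Pw\|^2$. Since the product of $Pw$ and $w$ vanishes almost everywhere, $B_q(Pw,w)=(Pw,w)=\|Pw\|^2$. By (2) and (3),
$$
b(w,w)\ge\|w\|_*^2-K\|w\|_2^2\ge(1-K\delta^2)\|w\|_*^2\ge\tfrac12\|w\|_*^2.
$$
By Lax–Milgram, (5) has a solution $w$. Testing with $\varphi=w$ gives $\|w\|_*\le2K$. Hence
$$
\|u-h\|_{L^2(\Omega)}=\|w\|_2\le2K\delta=\varepsilon,\qquad \|f\|\le2K\sqrt t,\qquad \|u\|\le1+2K+2K\sqrt t\le A. \qquad∎
$$

**Proof of Theorem 1.** Fix $h\in\widetilde H^s(\Omega)$ with $\|h\|=1$ and $h>0$ almost everywhere in $\Omega$. A convergent series of nonnegative bump functions whose positivity sets cover $\Omega$ provides one. Then $p\mapsto\|ph\|_{H^{-s}(\Omega)}$ is a norm on $V$. Since $V$ is finite dimensional, there is $\kappa\in(0,1]$ with
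$$
\kappa\|p\|_\infty\le\|ph\|_{H^{-s}(\Omega)}\qquad(p\in V). \tag{6}
$$
Take $\varepsilon=\kappa/6$, and take $t$ in Lemma 4 large enough for both $W_1$ and $W_2$. Let $u,f$ be given by that lemma for $q_1,W_1,h$.

Let $q_2,v,g$ be as in the theorem. Put $p=q_1-q_2$, and let $D$ be the bracket in (1). Given $h'\in\widetilde H^s(\Omega)$ with $\|h'\|\le1$, let $u',f'$ be given by Lemma 4 for $q_2,W_2,h'$.

Test the equations for $u$ and $v$ with $u'-f'$, and the equation for $u'$ with $(u-v)-(f-g)$. This gives
$$
B_{q_2}(u-v,u'-f')=-\int_\Omega puu',\qquad B_{q_2}(u-v,u')=B_{q_2}(f-g,u').
$$
Subtracting, we obtain Alessandrini's identity in the form
$$
\int_\Omega puu'=\mathcal E(u-v,f')-B_{q_2}(f-g,u'). \tag{7}
$$
The right side is at most $KAD$ in absolute value. Also $\|uu'-hh'\|_{L^1(\Omega)}\le2\varepsilon+\varepsilon^2\le\kappa/2$. Therefore
$$
\Big|\int_\Omega phh'\Big|\le KAD+\frac\kappa2\|p\|_\infty.
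$$
Taking the supremum over $h'$ and using (6) gives (1) with
$$
C=2KA/\kappa=10K^2\sqrt t/\kappa. \tag{8}
$$
Finally, $\|u\|,\|f\|\le A\le C$. ∎

**Proof of Corollary 2.** Enlarge $C$ so that Theorem 1 also holds with the indices 1 and 2 exchanged, and put $C'=2C^2$. Let $u,f$ be as in the theorem.

(a) Write $f=\lambda f^{(1)}$ with $\|f^{(1)}\|=1$ and $0\le\lambda\le C$. Let $v$ be the $q_2$-solution with exterior value $g=f$. Then (1) gives
$$
\|q_1-q_2\|_\infty\le C^2\|(\Lambda_{q_1}-\Lambda_{q_2})f^{(1)}\|_{H^{-s}(W_2)}.
$$
Exchanging the indices gives the other estimate.

(b) Put $f_1=f$, and let $f_2$ be the corresponding exterior value with the indices exchanged. Both sets $\mathcal C_k(f_k)$ are nonempty. The pair $z=(f,(-\Delta)^su|_{U_2})$ lies in $\mathcal C_1(f_1)$, and $|z|\le2C$. By (1),
$$\|q_1-q_2\|_\infty\le C\operatorname{dist}(z,\mathcal C_2).$$
If $z=0$, then $q_1=q_2$, because $0\in\mathcal C_2$. Otherwise the right side is at most $2C^2\operatorname{dist}(z,\mathcal C_2)/|z|$. Both distances in (b) are at least $\operatorname{dist}(z,\mathcal C_2)/|z|$. ∎

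The proof is now complete. Nothing below is needed for Theorem 1 or Corollary 2.

## 4. Two complements

The proof in [3] has the advantage of measurements independent of the potentials, and the proof in [1] has the advantage of a quantitative constant. Both can be recovered here.

### 4.1. Measurements independent of the potentials

**Proposition 5.** *For $k=1,2$, let $X^k_1\subset X^k_2\subset\cdots$ be finite-dimensional subspaces with dense union in $\widetilde H^s(W_k)$. There are $t\in\mathbb N$ and $C''$ such that every admissible nonresonant pair satisfies*
$$
\|q_1-q_2\|_\infty\le C''\sup\big\{|\langle(\Lambda_{q_1}-\Lambda_{q_2})\varphi,\psi\rangle| : \varphi\in X^1_t,\ \psi\in X^2_t,\ \|\varphi\|,\|\psi\|\le1\big\}.
$$

*Proof.* Replace $P$ by the orthogonal projection $P_t$ onto $X_t^k$. In the proof of Lemma 3, for fixed $j$ and $t\geq j$ we have $\|P_jw_t\|\le\|P_tw_t\|\to0$. So the limit $w$ is still orthogonal to $\widetilde H^s(W_k)$. Thus (3) holds with $P_t$ for some $t$, and hence for all larger $t$.

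The proof of Lemma 4 is unchanged, and now gives $f\in X_t^1$ and $f'\in X_t^2$. With $g=f$, the right side of (7) is $\langle(\Lambda_{q_1}-\Lambda_{q_2})f,f'\rangle$. This is bounded by $A^2$ times the supremum above. The same absorption gives $C''=2A^2/\kappa$. ∎

### 4.2. An explicit constant

By (8), it suffices to estimate $t$ in Lemma 3, which does not involve a potential. We reduce this to a moment problem. The use of moments for quantitative unique continuation is due to García-Ferrero and Rüland [14], who treat the one-dimensional fractional Laplacian this way. The inversion $y\mapsto y/|y|^2$ is used qualitatively in [9, 10, 12].

**Proposition 6.** *For $0<\delta\le1$, inequality (3) holds with $t=\exp(L\delta^{-1/s})$, where $L=L(n,s,\Omega,W)$. Consequently, if a unit vector $h\in\widetilde H^s(\Omega)$ and $\kappa\in(0,1]$ satisfy (6), then Theorem 1 holds with*
$$
C=\exp\big(L'(K/\kappa)^{1/s}\big),\qquad L'=L'(n,s,\Omega,W_1,W_2).
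$$

For a polynomial $T$, let $|T|_1$ be the sum of the absolute values of its coefficients. We use two classical facts, for a fixed cube $Q$ and all integers $k\ge1$.

- **(P1)** If $\deg T\le k$, then $|T|_1\le c^k\|T\|_{L^2(Q)}$. This follows by expanding $T$ in products of Legendre polynomials, whose coefficients grow at most exponentially with the degree.
- **(P2)** (Jackson's estimate; see [15].) If $G\in H$ and $T$ is the $L^2(Q)$-orthogonal projection of $G$ onto the polynomials of degree at most $k$, then $\|G-T\|_{L^2(Q)}\le ck^{-s}\|G\|$.

*Proof of Proposition 6.* Translate so that $0\in W$. Let $w\in\widetilde H^s(\Omega)$ and $k\ge1$. Constants $c$ depend only on $n,s,\Omega,W$, and constants $c_r$ may also depend on a small radius $r\in(0,1)$ chosen at the end. Both may change from line to line.

*Step 1: Taylor coefficients.* The function $F$ in (4) extends holomorphically to a fixed polydisc about $0$, where $|F|\le c\|w\|_2$. So $F(x)=\sum_\beta F_\beta x^\beta$ with $|F_\beta|\le c^{|\beta|+1}\|w\|_2$. For small $r$ we have $[-r,r]^n\subset W$, and the polynomial $S(x)=\sum_{|\beta|\le2k}F_\beta r^{|\beta|}x^\beta$ satisfies
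$$
|F(rx)-S(x)|\le(cr)^{2k}\|w\|_2\qquad(x\in[-1,1]^n).
$$
Fix $\chi\in C_c^\infty((-1,1)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^n$. Applying (4) to $\varphi=(\chi S)(\cdot/r)$ gives
$$\Big|\int\chi(x)S(x)F(rx)\,dx\Big|\le c_rk\,|S|_1\|Pw\|.$$
By (P1),
$$
|S|_1^2\le c^k\int\chi S^2\le c^k|S|_1\big(c_rk\|Pw\|+(cr)^{2k}\|w\|_2\big).
$$
Hence, for $|\beta|\le k$,
$$
|F_\beta|\le r^{-k}|S|_1\le c_r^k\|Pw\|+(cr)^k\|w\|_2. \tag{9}
$$

*Step 2: moments.* For $|\alpha|\le j$, put $E_{\alpha,j}(y)=y^\alpha|y|^{-a-2j}$ and $\ell=2j-|\alpha|$. We claim that $E_{\alpha,j}$ is a linear combination of the functions $\partial^\beta|y|^{-a}$ with $|\beta|=\ell$, and that the absolute values of the coefficients sum to at most $(2n)^\ell/\ell!$.

We use induction on $|\alpha|$. For $\alpha=0$,
$$
\Delta^j|y|^{-a}=E_{0,j}\prod_{i=0}^{j-1}(a+2i)(2s+2i+2).
$$
The product is at least $(2j)!$ and the coefficients of $\Delta^j$ sum to $n^j$, so the claim holds. For the induction step, use
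$$
(a+2j)E_{\alpha+e_i,j+1}=\alpha_iE_{\alpha-e_i,j}-\partial_iE_{\alpha,j},
$$
where the first term on the right is absent if $\alpha_i=0$. Since $a+2j\ge\max(2\alpha_i,\ell+1)$, the coefficient sum for $E_{\alpha+e_i,j+1}$ is at most
$$
\frac12\,\frac{(2n)^{\ell+1}}{(\ell+1)!}+\frac{(2n)^\ell}{(\ell+1)!}\le\frac{(2n)^{\ell+1}}{(\ell+1)!}.
$$
This proves the claim.

Put $y^*=y/|y|^2$ and
$$m_\alpha=\int_\Omega w(y)|y|^{-a}(y^*)^\alpha\,dy=\int_\Omega wE_{\alpha,|\alpha|}.$$
We have $\int_\Omega w\,\partial^\beta|y|^{-a}\,dy=(-1)^{|\beta|}\beta!\,F_\beta$ and $\beta!\le|\beta|!$. The claim and (9) therefore give
$$
\max_{|\alpha|\le k}|m_\alpha|\le(2n)^k\max_{|\beta|\le k}|F_\beta|\le c_r^k\|Pw\|+(cr)^k\|w\|_2. \tag{10}
$$

*Step 3: polynomial approximation.* Define $G$ by $w(y)=|y|^{-a}G(y^*)$, and fix a cube $Q$ containing the image of $\overline\Omega$ under inversion. Inversion is a smooth diffeomorphism near $\overline\Omega$, so $\|G\|\le c\|w\|$ and $\|G\|_2\le c\|w\|_2$.

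Let $T$ be the polynomial in (P2), and put $\psi(y)=|y|^{-a}T(y^*)$. Then $\|w-\psi\|_{L^2(\Omega)}\le ck^{-s}\|w\|$, and (P1) gives $|T|_1\le c^k\|w\|_2$. Thus
$$
\|w\|_2^2=\int_\Omega w(w-\psi)+\int_\Omega w\psi\le\|w\|_2\Big(ck^{-s}\|w\|+c^k\max_{|\alpha|\le k}|m_\alpha|\Big).
$$
By (10),
$$
\|w\|_2\le ck^{-s}\|w\|+c_r^k\|Pw\|+(cr)^k\|w\|_2.
$$
Fix $r$ with $cr\le\frac12$ and absorb the last term. Squaring gives
$$\|w\|_2^2\le ck^{-2s}\|w\|^2+c^k\|Pw\|^2.$$
Take the least $k\ge1$ with $ck^{-2s}\le\delta^2$. Then $\delta^{-2}c^k\le\exp(L\delta^{-1/s})$, which proves the first assertion.

The proof of Theorem 1 uses the positivity of $h$ only to obtain (6). So the second assertion follows from (8) with $\delta=\kappa/(12K)$. ∎

**Example.** Let $V$ consist of the functions that are constant on each of $N$ cells partitioning $\Omega$. Suppose that the $j$-th cell contains a ball $B(x_j,\rho)$, with $\rho\le1$. Fix a nonzero $\eta\in C_c^\infty(B(0,1))$, put $h_j=\eta((\cdot-x_j)/\rho)$, and let $h=\sum h_j/\|\sum h_j\|$.

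Interpolation between $L^2$ and $H^1$ gives $\|h_j\|\le c\rho^{n/2-s}$ and $\|\sum h_j\|\le c\sqrt N\rho^{n/2-s}$. Testing $ph$ against each $h_j$ shows that (6) holds with $\kappa^{-1}\le c\sqrt N\rho^{-2s}$. If $\rho$ is comparable to $N^{-1/n}$, the Lipschitz constant is therefore at most
$$\exp\big(cK^{1/s}N^{2/n+1/(2s)}\big).$$
This is a bound of the form $\exp(cN^\mu)$, as in [1], with an explicit exponent. I do not claim that the exponent is optimal.
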